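\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}

\title[The Weak Lefschetz Property for five quadrics]
{A short proof of the Weak Lefschetz Property for complete intersections of five quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13E10, secondary 13C40, 14J70}
\keywords{Weak Lefschetz property, artinian algebra, complete intersection}

\begin{document}

\begin{abstract}
Alzati and Re proved that an artinian complete intersection
$A=\C[x_0,\ldots,x_m]/I$ of quadrics has the Weak Lefschetz Property when
$m\leq 4$. We give a short proof that uses only Gorenstein duality and the
Leibniz rule. With one more paragraph, the argument shows that multiplication by
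a general linear form is injective from $A_2$ to $A_3$ for every $m\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

A graded artinian algebra $A=\C[x_0,\ldots,x_m]/I$ has the Weak Lefschetz
Property (WLP) if multiplication by a general linear form has maximal rank from
$A_k$ to $A_{k+1}$ for all $k$. All complete intersections are expected to have
it. This is known for monomial ideals \cite{St,Wa} and for $m\leq 2$ \cite{HMNW}.
For complete intersections of quadrics, the case $m=3$ is due to Migliore and
Nagel \cite{MN}, and the case $m=4$ is the main theorem of Alzati and Re
\cite{AR}. Bricalli, Favale and Pirola \cite{BFP} later proved the Strong
Lefschetz Property in the latter case.

Both proofs for $m=4$ study incidence varieties attached to a failure of the
Lefschetz property, and estimate the dimensions of the images and fibres of
their projections. The proof in \cite{AR} also uses the stratification of the
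quadrics of $I$ by rank, a family of planes contained in pencils of quadrics,
the inverse system, and vector bundles on a line.

In this note we prove the theorem of Alzati and Re, stated below as
Theorem~\ref{thm:main}, by linear algebra over a field of rational functions. No
auxiliary variety is needed. The only special feature of $A$ that we use, besides
duality and the Hilbert function, is that a non-zero element of degree $k$ is
killed by at most $k$ independent linear forms. If an element $P$ is killed by a
power of the generic linear form, this fact bounds the span of $P$ and its
derivatives from below, and it also limits how much a power of $P$ can
annihilate. The two estimates are incompatible.

The ingredients owe much to the papers above. The relations obtained by
differentiating $zQ=0$, and the idea of testing them against the kernel of
multiplication by $Q$, come from \cite{AR}. Lemma~\ref{lm:ann} is a case of
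\cite[Proposition 4.1]{BFP}, and Lemma~\ref{lm:diff}(iii) is the ``ker-coker
principle'' of \cite{BFP}. The order of the steps, first $z^3$ on $A_1$ and then
$z$ on $A_2$, is also that of \cite{BFP}. The fact that $z\notin T$ in
Proposition~\ref{prop:key}, and the bounding of tangent spaces by annihilators of
powers, have geometric counterparts in \cite{BFP,BF}. Our contribution is to
combine these ideas, through Lemma~\ref{lm:diff}(ii), so that the geometry and
the case distinctions disappear. Everything we borrow is proved again here.

The argument is not tied to five variables. Theorem~\ref{thm:all} gives the
injectivity of the general multiplication $A_2\to A_3$ for all $m\geq4$, and
hence the WLP for $m=5$. As far as we know this is new for $m\geq 5$; see
\cite{BF} for partial results.

Section~\ref{sec:setup} fixes the notation. Sections~\ref{sec:ann} and
\ref{sec:diff} contain one lemma each, and Section~\ref{sec:main} proves the
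theorem. Section~\ref{sec:more}, which is not needed for that proof, treats more
variables and higher degrees.

\section{General setup}\label{sec:setup}

\subsection*{Notation}
Unless stated otherwise, $A=\C[x_0,\ldots,x_m]/I$, where $I$ is generated by a
regular sequence of $m+1$ quadrics. The following facts are standard, and they
hold over any field of characteristic zero.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item One has $\dim A_k=\binom{m+1}{k}$, and the product
$A_k\times A_{m+1-k}\to A_{m+1}$ is a perfect pairing. In particular, an element
of degree at most $m$ that is killed by all the variables is zero.
\item If $J\subset A$ is generated by $r$ independent linear forms, then $A/J$ is
a quotient of a complete intersection of $m+1-r$ quadrics in $m+1-r$ variables.
\end{enumerate}
\end{prop}

Part (1) is the Koszul resolution together with Gorenstein duality. For (2),
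eliminate $r$ variables. The quadrics of $I$ still generate an ideal of maximal
height, so $m+1-r$ general combinations of them form a regular sequence.

By (1), the multiplications $A_k\to A_{k+1}$ and $A_{m-k}\to A_{m-k+1}$ by a
linear form are transposes of each other. So the WLP holds once the general
multiplication $A_k\to A_{k+1}$ is injective for all $k\leq m/2$. For $k=0$ this
is trivial.

\subsection*{The generic linear form}
Let $t_0,\ldots,t_m$ be indeterminates, and set
$$K=\C(t_0,\ldots,t_m),\qquad B=K\otimes_\C A,\qquad
z=t_0x_0+\cdots+t_mx_m\in B_1 .$$
Then $B$ is a complete intersection of quadrics over $K$. Spans and dimensions in
$B$ are taken over $K$. Multiplication by $z^e$ on $B_k$ is given by a matrix of
polynomials in $t$, so its rank is that of the $e$-th power of a general linear
form on $A_k$. It is therefore enough to work with $z$. Note that $z^k\neq0$ for
$k\leq m+1$: its coefficients as a polynomial in $t$ are non-zero multiples of
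the monomials of degree $k$, which span $A_k\neq 0$.

The operators $\partial_r=\partial/\partial t_r$ act on $B$ through the factor
$K$. They are derivations, they preserve degrees, and $\partial_rz=x_r$.

\section{Linear annihilators}\label{sec:ann}

\begin{lm}\label{lm:ann}
A non-zero $P\in B_k$ is killed by at most $k$ independent linear forms.
Equivalently, $\dim PB_1\geq m+1-k$.
\end{lm}

\begin{proof}
Suppose that $PJ=0$, where $J$ is generated by $k+1$ independent linear forms.
By Proposition~\ref{prop:facts}, $B/J$ is a quotient of a complete intersection
of $m-k$ quadrics, so it vanishes in degree $m+1-k$. Then
$PB_{m+1-k}\subseteq PJ=0$, and $P=0$ by duality.
\end{proof}

\section{A differential lemma}\label{sec:diff}

\begin{lm}\label{lm:diff}
Let $k,e\geq1$ with $k(e+1)\leq m$. Let $P\in B_k$ be non-zero with $z^eP=0$,
and let $T=\langle P,\partial_0P,\ldots,\partial_mP\rangle\subseteq B_k$. Then
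\begin{enumerate}
\item[(i)] $z^{e+1}T=0$;
\item[(ii)] $\dim T\geq m+3-k-e$;
\item[(iii)] $z^iP^j=0$ whenever $i\geq 0$, $j\geq1$ and $i+j=e+1$.
\end{enumerate}
\end{lm}

\begin{proof}
Differentiating $z^eP=0$ gives
\begin{equation}\label{eq:leibniz}
z^e\,\partial_rP=-e\,x_r\,z^{e-1}P\qquad(r=0,\ldots,m).
\end{equation}
Multiplying by $z$ proves (i).

In (ii) the bound only improves when $e$ decreases, so we may assume
$z^{e-1}P\neq0$. By \eqref{eq:leibniz}, multiplication by $z^e$ maps $T$ onto
$z^{e-1}PB_1$, which has dimension at least $m+2-k-e$ by Lemma~\ref{lm:ann}. It
also kills the non-zero element $P\in T$, and (ii) follows.

For (iii) we use induction on $j$, the case $j=1$ being the hypothesis. Suppose
$z^iP^j=0$ with $i\geq1$. Apply $\partial_r$ and multiply by $P$ to get
$$0=i\,x_r\,z^{i-1}P^{j+1}+j\,z^iP^j\,\partial_rP=i\,x_r\,z^{i-1}P^{j+1}.$$
Thus $z^{i-1}P^{j+1}$ is killed by all the variables. Its degree is at most
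$k(e+1)\leq m$, so it is zero.
\end{proof}

\section{Application: at most five quadrics}\label{sec:main}

\begin{prop}\label{prop:key}
Let $m\geq4$.
\begin{enumerate}
\item Multiplication by $z^3$ is injective on $B_1$.
\item If $Q\in B_2$ is non-zero and $zQ=0$, then $Q$ kills a subspace of $B_2$ of
dimension at least $2m+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $y\in B_1$ is non-zero and $z^3y=0$. Lemma~\ref{lm:diff}, with
$P=y$, $k=1$ and $e=3$, gives
$$z^4T=0,\qquad \dim T\geq3,\qquad zy^3=y^4=0.$$
Since $z^5\neq0$, we have $z\notin T$. Differentiating $y^4=0$ gives $y^3T=0$. So
$y^3$ kills $T\oplus\langle z\rangle$, which has dimension at least $4$, and
$y^3=0$ by Lemma~\ref{lm:ann}. Differentiating this gives $y^2T=0$, so $y^2=0$ by
the same lemma. Differentiating once more gives $yT=0$, so $y=0$, a
contradiction.

(2) Lemma~\ref{lm:diff}, with $P=Q$, $k=2$ and $e=1$, gives
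$$z^2T=0,\qquad \dim T\geq m,\qquad Q^2=0.$$
Differentiating $Q^2=0$ gives $QT=0$, so $Q$ kills $zB_1+T$. If $a\in B_1$ and
$za\in T$, then $z^3a=0$, and $a=0$ by (1). Hence
$\dim(zB_1+T)=(m+1)+\dim T\geq 2m+1$.
\end{proof}

\begin{thm}[Alzati--Re]\label{thm:main}
Every artinian complete intersection of quadrics in $\C[x_0,\ldots,x_m]$ with
$m\leq4$ has the WLP.
\end{thm}

\begin{proof}
We must show that $z$ is injective on $B_k$ for $1\leq k\leq m/2$.

Let $m\geq2$, and suppose that $y\in B_1$ is non-zero with $zy=0$.
Lemma~\ref{lm:diff}, with $k=e=1$, gives $\dim T\geq m+1$ and $y^2=0$. Then
$yT=0$, contrary to Lemma~\ref{lm:ann}. This settles $k=1$.

It remains to treat $m=4$ and $k=2$. Suppose that $Q\in B_2$ is non-zero with
$zQ=0$. Since $\dim B_2=10$, Proposition~\ref{prop:key}(2) shows that the
multiplication $Q\colon B_2\to B_4$ has rank at most $1$. But its transpose is
$Q\colon B_1\to B_3$, which has rank at least $3$ by Lemma~\ref{lm:ann}.
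\end{proof}

\begin{rmk}
For $m=4$ we have shown that $z^5\colon B_0\to B_5$, $z^3\colon B_1\to B_4$ and
$z\colon B_2\to B_3$ are bijective. So the proof also gives the Strong Lefschetz
Property, that is, \cite[Theorem C]{BFP}.
\end{rmk}

\section{More variables and higher degrees}\label{sec:more}

Only the final rank estimate above used $m=4$. For larger $m$, a standard linkage
argument takes its place.

\begin{thm}\label{thm:all}
Let $A$ be an artinian complete intersection of quadrics with $m\geq4$. Then
multiplication by a general linear form is injective from $A_2$ to $A_3$. In
particular, $A$ has the WLP if $m=5$.
\end{thm}

\begin{proof}
Suppose that $Q\in B_2$ is non-zero with $zQ=0$. By
Proposition~\ref{prop:facts}(2) there is a surjection $\pi\colon C\to B/zB$,
where $C$ is a complete intersection of $m$ quadrics in $m$ variables over $K$.
Identify $B_{m+1}$ and $C_m$ with $K$. The functional $c\mapsto Q\pi(c)$ on
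$C_{m-1}$ is well defined and non-zero, so it is multiplication by a non-zero
$y\in C_1$. For $c\in C_2$, duality in $B$ and in $C$ gives
$$Q\pi(c)=0\iff Q\pi(cC_{m-3})=0\iff ycC_{m-3}=0\iff yc=0 .$$
Applying Proposition~\ref{prop:facts} to $C$ and $C/yC$, we obtain
$$\dim QB_2=\dim yC_2=\dim C_3-\dim(C/yC)_3
\geq\binom m3-\binom{m-1}3=\binom{m-1}2 .$$
So the kernel of $Q$ on $B_2$ has dimension at most
$\binom{m+1}2-\binom{m-1}2=2m-1$, which contradicts
Proposition~\ref{prop:key}(2). For $m=5$ the WLP follows, since $z$ is also
injective on $B_1$.
\end{proof}

\begin{cor}
Let $X\subset\PP^m$ be a smooth cubic hypersurface, with $m\geq4$. The map
sending a smooth hyperplane section of $X$ to its point in the moduli space is
generically finite onto its image.
\end{cor}

\begin{proof}
The Jacobian ring $A$ of $X$ is a complete intersection of quadrics. By
\cite[Proposition and Remark 1]{Be}, the map is unramified at a smooth section
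$X\cap\{L=0\}$ if and only if $L\colon A_2\to A_3$ is injective. Now apply
Theorem~\ref{thm:all}.
\end{proof}

The case $m=4$ is the theorem of \cite{Be}, where cubics with $m\geq5$ are left
open. Hypersurfaces of degree at least $4$ are treated in \cite{BMMN}.

Finally, for completeness, we recover the other result of \cite{AR}, their
Injectivity Lemma. The proof is a variant of their tangent space argument.

\begin{prop}
Let $m\geq2$, and let $A=\C[x_0,\ldots,x_m]/I$ with $I$ generated by a regular
sequence of $m+1$ forms of degree $d\geq2$. Then multiplication by a general
linear form is injective from $A_{d-1}$ to $A_d$.
\end{prop}

\begin{proof}
Otherwise there is a non-zero form $P\in S=K[x_0,\ldots,x_m]$ of degree $d-1$
with $F=zP\in K\otimes I_d$. The derivatives $\partial_rF=x_rP+z\,\partial_rP$
also lie in $K\otimes I_d$. Write $F=z^eR$ with $z\nmid R$. Dividing by $z^{e-1}$
and reducing modulo $z$ sends $F$ to $0$ and $\partial_rF$ to $e\,x_rR$. The
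latter elements span a space of dimension $m$ in the domain $S/(z)$. So $F$ and
the $\partial_rF$ span a space of dimension at least $m+1$, which must be all of
$K\otimes I_d$. Hence $IS\subseteq(z,P)$. This is impossible, since $IS$ has
height $m+1\geq3$ and $(z,P)$ has height at most $2$.
\end{proof}

\end{document}
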